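\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\RP}{\mathbb{R}\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\ps}{\partial_s}
\newcommand{\pt}{\partial_t}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RS}{\mathrm{RS}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hess}{Hess}
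\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Or}{Or}

\title[Spectral sequences for clean intersections]{A short proof of the spectral sequences for Lagrangians in clean intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schm\"aschke's two spectral sequences for the Floer homology of a monotone pair of cleanly intersecting Lagrangians, orientations included. For a suitable small Hamiltonian, an elementary isoperimetric inequality shows that every Floer trajectory has non-negative symplectic area, and that those of area zero are the gradient lines of a Morse function on the intersection. Both sequences can then be read off from the ordinary Floer complex. An example shows that over the integers the last page need not be isomorphic to Floer homology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

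The Floer homology $HF_*(L_0,L_1)$ of two closed Lagrangian submanifolds of a symplectic manifold $(M^{2n},\omega)$ is defined after a Hamiltonian perturbation which makes them transverse~\cite{Floer}. In examples they often meet \emph{cleanly} instead. This means that $\I:=L_0\cap L_1$ is a submanifold, possibly with components of different dimensions, and that $T_c\I=T_cL_0\cap T_cL_1$ for all $c\in\I$. Schm\"aschke~\cite{S} showed that for a monotone pair two spectral sequences lead from the homology of $\I$ to $HF_*(L_0,L_1)$. We give a short proof of his theorem. We take $M$ to be closed; for open manifolds see Remark~\ref{rmk:open}.

Fix a path $x_*$ from $L_0$ to $L_1$, and let $\P$ be its component in the space of all such paths. A loop in $\P$ is an annulus $u$ with boundary on $L_0$ and $L_1$, and it has a Maslov index $\mu(u)$. The monotonicity assumption is that, for some $\tau>0$ and some integer $N\geq3$,
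\begin{equation}\label{eq:M}\tag{M}
 \int u^*\omega=\tau\mu(u),\qquad \mu(u)\in N\Z
\end{equation}
for all loops through $x_*$, and hence for all loops in $\P$.

Let $C_1,\dots,C_k$ be the components of $\I$ whose points, viewed as constant paths, lie in $\P$. Pick points $p_j\in C_j$ and paths $u_j$ in $\P$ from $p_1$ to $p_j$. Writing $\mu(u_j)$ for the Robbin--Salamon index (Section~\ref{sec:grading}), put
\[
 \A(C_j):=-\int u_j^*\omega,\qquad
 \mu(C_j):=-\mu(u_j)-\tfrac12\dim C_j+\tfrac12\dim C_1 .
\]
As in~\cite{S}, the paths are normalized by
\begin{equation}\label{eq:window}
 0\leq \A(C_j)<\tau N .
\end{equation}
If $N$ is the minimal Maslov number, this is achieved by adding loops. Let $a_1<\dots<a_\kappa$ be the distinct numbers among the $\A(C_j)$.

\begin{thm}[{Schm\"aschke \cite[Theorem 1.1]{S}}]\label{thm:main}
Let $L_0,L_1$ be closed Lagrangian submanifolds which intersect cleanly and satisfy~\eqref{eq:M}. Then their Floer homology over $\Z_2$ is defined, and there are spectral sequences $E^{\loc,*}_{**}$ and $E^*_{**}$ with the following properties.
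\begin{enumerate}[label=(\roman*)]
\item In both, the differential on page $r$ has degree $(-r,r-1)$.
\item $E^{\loc,1}_{ij}$ vanishes unless $1\leq i\leq\kappa$, and for these $i$
\[
 E^{\loc,1}_{ij}\cong\bigoplus_{\A(C_\ell)=a_i}H_{i+j-\mu(C_\ell)}(C_\ell;\Z_2).
\]
\item $E^{\loc,*}_{**}$ converges to a graded vector space $HF^\loc_*$, and $E^1_{**}\cong\Z_2[\lambda^{\pm1}]\otimes HF_*^\loc$, where $\deg\lambda=-N$.
\item $E^*_{**}$ converges, and $\bigoplus_{i+j=*}E^\infty_{ij}\cong HF_*(L_0,L_1)$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:final} is the version with orientations, over any commutative ring. There (iv) says that $E^\infty_{**}$ is the graded module associated with a filtration of Floer homology. In~\cite[\S9.4]{S} the direct sum formula is asserted over every ring. Appendix~\ref{app} shows that it is false over $\Z$, so this adjustment is necessary.

The proof rests on one computation. Extend a Morse function $f$ on $\I$ to a function $F$ on $M$ whose gradient is tangent to $\I$, and use the Hamiltonian $-\e F$. Every solution of Floer's equation satisfies
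\[
 \omega(\ps u,\pt u)=|\pt u|^2+\e\, dF(J\pt u).
\]
At points of $\I$ the one-form $dF\circ J$ vanishes on $TL_0+TL_1$. Since the intersection is clean, its integral along any path from $L_0$ to $L_1$ is then bounded by a constant times the \emph{square} of the length. So for small $\e$ the first term dominates the second after integration over $t$. Thus $u$ has non-negative area, and area zero forces $u$ to be a gradient line in $\I$. This gives the filtrations and identifies the first page at the same time.

Two routes to results of this kind were known. The one in~\cite{S} keeps the intersection clean and builds a Morse--Bott complex. It needs its own asymptotic analysis, compactness, transversality, gluing and invariance theorems. The other is due to Po\'zniak~\cite{Poz} and Seidel~\cite{Sei99}, and for $L_0=L_1$ to Oh~\cite{Oh96} and Biran~\cite{Bir}. It confines trajectories of small energy near $\I$ by a limit argument, defines local Floer homology and proves its invariance. It then computes this group in a symplectic normal form, following Floer's analysis of cotangent bundles~\cite{FloerW}. Recent extensions are due to Auyeung~\cite{Auy}, Blakey~\cite{Bla} and Bonciocat~\cite{Bon}; the twisted coefficients for periodic orbits are treated in~\cite[Appendix D]{RZ}.

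We borrow the type of perturbation and the two filtrations from this second route. We need no Morse--Bott moduli spaces, confinement argument, invariance of local Floer homology or symplectic normal form. The only input from Floer theory is the standard construction for transverse data, recalled in Section~\ref{sec:floer} and also quoted as background in~\cite[\S2.4]{S}. No result of~\cite{S} is used, nor is Po\'zniak's theorem on clean intersections or any other computation of Floer homology.

\section{Background}

Throughout, $A$ is a commutative ring with unit. If $2A=0$, all signs below are $+1$, all local systems are constant, and Sections~\ref{sec:or} and~\ref{sec:signs} can be skipped.

\subsection{Morse homology}\label{sec:morse}
Let $f$ be a Morse function on a closed Riemannian manifold $C$ whose negative gradient flow is Morse--Smale. Along each flow line $\gamma$ the operator $\nabla_s+\Hess f:W^{1,2}(\gamma^*TC)\to L^2(\gamma^*TC)$ is onto~\cite{Sch}.

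Let $\O\to C$ be a double cover and $\L=\O\times_{\pm1}A$ the associated local system. For each critical point $p$ choose $o_p\in\O_p$ and an orientation $b_p$ of the unstable manifold $W^u(p)$. Let $\gamma$ be a flow line from $p$ to $q$, where $\ind p=\ind q+1$. The orientation $b_q$ coorients $W^s(q)$, so along $\gamma$ it orients
\[
 TW^u(p)/\R\dot\gamma\cong TC/TW^s(q).
\]
Define a sign $n_\gamma$ by $(\dot\gamma,b_q)=n_\gamma b_p$. Define a sign $h_\gamma$ by requiring that parallel transport along $\gamma$ sends $o_p$ to $h_\gamma o_q$. The free $A$-module on the critical points, with differential $p\mapsto\sum_\gamma n_\gamma h_\gamma\, q$, has homology $H_*(C;\L)$; see for instance~\cite[\S7.2]{Oan}.

\subsection{Floer homology}\label{sec:floer}

\subsubsection{Floer trajectories}
For a Hamiltonian $H$ let $\omega(X_H,\cdot)=dH$, and let $\varphi^t_H$ be the flow of $X_H$. A \emph{chord} is an integral curve $x:[0,1]\to M$ of $X_H$ from $L_0$ to $L_1$. We call $H$ \emph{transverse} if $\varphi_H^1(L_0)$ is transverse to $L_1$. Given a family $(J_t)_{t\in[0,1]}$ of compatible almost complex structures, Floer's equation for $u:\R\times[0,1]\to M$ is
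\begin{equation}\label{eq:floer}
 \ps u+J_t(\pt u-X_H)=0,\qquad u(s,0)\in L_0,\quad u(s,1)\in L_1 .
\end{equation}
A \emph{Floer trajectory} is a solution of finite energy. If $H$ is transverse, it converges exponentially to chords at both ends, and the linearization $D_u$ of~\eqref{eq:floer} is Fredholm. Its kernel and cokernel do not depend on the Sobolev exponent, and we use $W^{1,2}$. The family $(J_t)$ is \emph{regular} if every $D_u$ is onto.

\begin{prp}[Floer--Hofer--Salamon \cite{FHS}, Oh \cite{Oh97}]\label{prp:FHS}
Let $H$ be transverse and $U\subset M$ open. Any family $(J_t)$ has arbitrarily $C^\infty$-small perturbations, equal to $(J_t)$ outside $U$, for which $D_u$ is onto for every Floer trajectory $u$ that meets $U$.
\end{prp}

This is usually stated for $U=M$, and the proof is the same. The regular points of a non-stationary trajectory, in the sense of~\cite[\S4]{FHS}, are open and dense. An element of the cokernel of the universal linearization vanishes at those in $u^{-1}(U)$, and hence everywhere by unique continuation.

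\subsubsection{Grading}\label{sec:grading}
The index $\mu_\RS$ of a pair of paths of Lagrangian subspaces~\cite{RS93} is antisymmetric, and it is additive under concatenation and direct sum. It vanishes if the intersection has constant dimension. For a path of symmetric $d\times d$ matrices, with graphs $\Gr B=\{v+\ii Bv\mid v\in\R^d\}$, it is given by signatures:
\begin{equation}\label{eq:loc}
 \mu_\RS(\Gr B,\R^d)=\tfrac12\sign B(1)-\tfrac12\sign B(0).
\end{equation}

Let $w:[0,1]^2\to M$ be a path in $\P$ starting at $p_1$. Trivialize $w^*TM$ symplectically, independently of $t$ over any end which is a constant path, and put $G_\nu(s)=T_{w(s,\nu)}L_\nu$ for $\nu=0,1$. For $w=u_j$, the number $\mu_\RS(G_0,G_1)$ is the index $\mu(u_j)$ of the introduction. If $w$ ends at a chord $x$, we call it a \emph{cap} of $x$ and set
\begin{equation}\label{eq:vit}
 \mu_H(w):=\mu_\RS(G_0,G_1)+\mu_\RS\big(t\mapsto d\varphi_H^t(T_{x(0)}L_0),\,G_1(1)\big).
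\end{equation}
The indices of two caps of $x$ differ by the Maslov index of the loop they form. For a Floer trajectory $u$ starting at $x$, the index theorem~\cite{RS95} gives $\ind D_u=\mu_H(w\#u)-\mu_H(w)$.

Choose a cap $w_x$ for each chord in $\P$ and put $|x|:=\frac12\dim C_1-\mu_H(w_x)$. The constant fixes the overall shift of the grading. A trajectory $u$ of index one from $x$ to $y$ forms, together with $w_x$ and $w_y$, a loop of Maslov index $|y|-|x|+1$. So by~\eqref{eq:M} the number $m(u):=(|y|-|x|+1)/N$ is an integer, and
\begin{equation}\label{eq:area}
 \int u^*\omega=\int w_y^*\omega-\int w_x^*\omega+\tau N\,m(u).
\end{equation}

\subsubsection{Orientation}\label{sec:or}
Fix a relative spin structure for $(L_0,L_1)$. An \emph{end} is a path $x\in\P$ together with an invertible self-adjoint operator of the form $J_t\nabla_t+\sigma(t)$ on $x^*TM$, with boundary conditions $TL_0$ and $TL_1$. Every chord of a transverse Hamiltonian is an end. A \emph{strip operator} from $e_-$ to $e_+$ is a real Cauchy--Riemann operator on $w^*TM$, for some path $w$ in $\P$, with the same boundary conditions and with limits $e_\pm$. We write $\Or(D)$ for the set of the two orientations of its determinant line.

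The relative spin structure identifies the sets $\Or(D)$ for all strip operators from a fixed base end to $e$. Call the result $o(e)$. We use only the following properties of this construction; see \cite[Chapter 8]{FOOO}, \cite{WW}, and for linear gluing \cite{FH}, \cite[\S11]{SeiB}.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} The sets $o(e)$ form a double cover of the space of ends.
\item\label{O2} Gluing a strip operator $D$ from $e_-$ to $e_+$ gives a map $o(e_-)\times\Or(D)\to o(e_+)$, $(a,b)\mapsto a\#b$. It is odd in each variable and continuous in $D$. Moreover $(a\#b)\#b'=a\#(b\#b')$, where $b\#b'$ is the glued orientation of $D\#D'$.
\item\label{O3} If $D$ and $D'$ are onto, then $D\#D'$ has a uniformly bounded right inverse for large gluing length, and $b\#b'$ is induced by an isomorphism $\ker D\oplus\ker D'\to\ker(D\#D')$. This isomorphism sends $(\xi,\xi')$ to the sum of their translates, up to an error which tends to zero in $W^{1,2}$.
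\end{enumerate}
Choose $a_x\in o(x)$ for each chord. If $u$ is a trajectory of index one from $x$ to $y$ and $D_u$ is onto, then $\ps u$ orients $D_u$. The sign of $u$ is defined by $a_x\#[\ps u]=\sign(u)\,a_y$.

For $c\in C_j$ the operator $J\pt$ at the constant path $c$ has kernel $T_c\I$. Put
\begin{equation}\label{eq:O}
 \O_c:=o(c,J\pt+\delta),\qquad \L_j:=\O|_{C_j}\times_{\pm1}A,
\end{equation}
where $\delta>0$ is smaller than the absolute value of every non-zero eigenvalue of $J\pt$. This is the local system of~\cite[\S8.3]{S}. There the operator on a cap has limit $J\pt$ and acts on sections converging exponentially to a vector of $T_c\I$. Allowing growth like $e^{\delta s}$ instead changes neither kernel nor cokernel, and conjugation by this weight replaces $J\pt$ with $J\pt+\delta$.

\subsubsection{Floer complex}
Let $H$ be transverse and $(J_t)$ regular. The complex $CF_*$ is the free $A[\lambda^{\pm1}]$-module on the chords in $\P$, with $\deg\lambda=-N$ and
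\[
 \partial x=\sum_y\sum_u\sign(u)\,\lambda^{m(u)}y .
\]
Here $u$ runs over the trajectories of index one from $x$ to $y$, modulo translation.

\begin{thm}[Floer \cite{Floer}, Oh \cite{Oh93}, Fukaya--Oh--Ohta--Ono \cite{FOOO}]\label{thm:HF}
Assume~\eqref{eq:M}. Then the sum is finite and $\partial^2=0$. The homology $HF_*(L_0,L_1)$ does not depend on $H$, $(J_t)$, the caps or the $a_x$. Up to a shift of the grading it is invariant under Hamiltonian isotopies of $L_0$ and $L_1$.
\end{thm}

Assumption~\eqref{eq:M} enters in two ways. It bounds the energy in terms of the index. Also, a sphere or disc bubble attached to a strip determines a loop in $\P$ of positive area. The bubble therefore has index at least $N\geq3$ and cannot occur in moduli spaces of index at most two.

\section{Area of Floer trajectories}

We choose the perturbation and show that the area of a Floer trajectory controls its dependence on $t$. For periodic orbits of a small autonomous Hamiltonian, statements of this type go back to Salamon and Zehnder~\cite[\S7]{SZ} and to Hofer and Salamon~\cite[\S7]{HS}; positivity of area is also the subject of~\cite{Fel}. Lemma~\ref{lmm:iso} is a variant of known inequalities. See~\cite[Lemma 3.4.5]{Poz} for a primitive of $\omega$ near a clean intersection, and \cite[Lemma 4.2]{BT} for arbitrary one-forms on loops. The point here is that it applies to $dF\circ J$.

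\subsection{Main statement}\label{sec:choices}
Choose a Morse function $f$ and a metric on $\I$ which are Morse--Smale. Split $TL_\nu|_\I=T\I\oplus E_\nu$ for $\nu=0,1$. The symplectic complement of $TL_0+TL_1$ is $T\I$, so $E_0\oplus E_1$ is a symplectic bundle. Its symplectic complement can be written as $T\I\oplus E'$, with both summands Lagrangian in it. Hence there is a compatible complex structure $J$ on $TM|_\I$ which induces the given metric on $\I$ and satisfies
\[
 J(T\I)=E',\qquad JE_0=E_1 .
\]
Extend $J$ to $M$. Norms and gradients refer to the metric $\omega(\cdot,J\cdot)$.

Let $F:M\to\R$ agree near $\I$ with $f$ composed with the nearest point projection. Then $\nabla F=\nabla f$ along $\I$. We use the Hamiltonian
\[
 H:=-\e F .
\]
Let $\J$ be the set of compatible families $(J_t)$ such that $J_t=J$ on $TM|_\I$ and $\|J_t-J\|_{C^1}\leq\frac12$ for all $t$. A \emph{gradient line} is a solution $\gamma:\R\to\I$ of $\dot\gamma=-\e\nabla f(\gamma)$. We also regard it as a strip which does not depend on $t$.

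\begin{thm}\label{thm:area}
If $\e>0$ is small enough, then for all $(J_t)\in\J$, all solutions $u$ of~\eqref{eq:floer} and all $s\in\R$,
\begin{equation}\label{eq:key}
 \int_0^1\omega(\ps u,\pt u)\,dt\geq\frac14\int_0^1|\pt u|^2\,dt .
\end{equation}
Consequently the following holds.
\begin{enumerate}[label=(\roman*)]
\item The chords of $H$ are the constant paths at the critical points of $f$.
\item Every solution has $\int u^*\omega\geq0$, and the solutions of area zero are exactly the gradient lines.
\end{enumerate}
\end{thm}

\subsection{Isoperimetric inequality}

\begin{lmm}\label{lmm:iso}
There is a constant $K$ with the following property. Let $(\beta_t)_{t\in[0,1]}$ be a family of one-forms on $M$. Suppose that at each $c\in\I$ the covector $\beta_t(c)$ is independent of $t$ and vanishes on $T_cL_0+T_cL_1$. Then every path $x$ from $L_0$ to $L_1$, of length $\ell$, satisfies
\[
 \Big|\int_0^1\beta_t(\dot x)\,dt\Big|\leq K\ell^2\sup_t\|\beta_t\|_{C^1}.
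\]
\end{lmm}

\begin{proof}
Near each point of $\I$ there are smooth coordinates $(y,z_0,z_1,z_2)$ in which
\[
 L_0=\{z_1=0,\ z_2=0\},\qquad L_1=\{z_0=0,\ z_2=0\}.
\]
To see this, first arrange that $L_0$ has this form, that $\I$ is the $y$-plane, and that $L_1$ has the stated tangent space at the origin. Then $L_1$ is a graph $(z_0,z_2)=\phi(y,z_1)$ with $\phi(y,0)=0$, and we subtract $\phi$ from $(z_0,z_2)$.

Cover $\I$ by finitely many open cubes, each relatively compact in such a chart. By compactness there is $\ell_0>0$ such that every path from $L_0$ to $L_1$ with $\ell<\ell_0$ lies in one of the cubes. We may assume $\sup_t\|\beta_t\|_{C^1}=1$. If $\ell\geq\ell_0$, the integral is bounded by $\ell\leq\ell^2/\ell_0$.

If $\ell<\ell_0$, write $x(0)=(y,z_0,0,0)$ and $x(1)=(y',0,z_1,0)$, and put $c=(y,0,0,0)\in\I$. Then $|x(0)-c|\leq|x(1)-x(0)|$, so $|x(t)-c|=O(\ell)$ for all $t$. The covector $\beta_t(c)$ is constant and vanishes on $x(1)-x(0)\in T_cL_0+T_cL_1$. Hence
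\[
 \int_0^1\beta_t(\dot x)\,dt=\int_0^1\big(\beta_t(x(t))-\beta_t(c)\big)\dot x(t)\,dt=O(\ell^2),
\]
with constants depending only on the charts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Put $\beta_t:=dF\circ J_t$. By~\eqref{eq:floer},
\[
 \omega(\ps u,\pt u)=\omega(\pt u,J_t\pt u)-\omega(X_H,J_t\pt u)
 \geq\tfrac12|\pt u|^2+\e\,\beta_t(\pt u).
\]
At $c\in\I$ we have $\beta_t(c)=-\omega(\nabla f(c),\cdot)$. This vanishes on $T_cL_0$ and on $T_cL_1$, because both are Lagrangian and contain $\nabla f(c)$. The norms $\|\beta_t\|_{C^1}$ are bounded uniformly over $\J$. Apply Lemma~\ref{lmm:iso} to the path $u(s,\cdot)$, whose length satisfies $\ell^2\leq\int_0^1|\pt u|^2dt$. For small $\e$ this gives~\eqref{eq:key}.

It follows that $\int u^*\omega\geq0$, with equality if and only if $\pt u\equiv0$. A strip with $\pt u\equiv0$ lies in $L_0\cap L_1$ by the boundary conditions. Along $\I$ we have $J_tX_H=-\e\nabla f$, so such a strip solves~\eqref{eq:floer} exactly when it is a gradient line. This proves (ii). A chord is a solution with $\ps u\equiv0$. It has area zero, so (i) follows.
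\end{proof}

\section{Fredholm theory}

We check that our data define a Floer complex and compute the degrees of its generators. Lemma~\ref{lmm:red} adapts to strips the linear argument of~\cite[\S4]{SZ}.

\subsection{Main statement}
As the cap of a critical point $p\in C_j$ we take $u_j$ followed by a path in $C_j$ from $p_j$ to $p$. This cap has area $-\A(C_j)$.

\begin{prp}\label{prp:reg}
For small $\e>0$ the following holds.
\begin{enumerate}[label=(\roman*)]
\item $H$ is transverse, and $|p|=\mu(C_j)+\ind p$ for each critical point $p\in C_j$.
\item $\J$ contains a regular family.
\end{enumerate}
\end{prp}

\subsection{Linear theory}
Fix a metric connection on $E_0$ and use the Levi-Civita connection on $T\I$. Consider a path in a $d$-dimensional component of $\I$. Parallel orthonormal frames of $T\I$ and $E_0$ along it together form a unitary frame of $TM$. In this frame
\[
 T\I=\R^d,\qquad TL_0=\Lambda_0:=\R^d\oplus\R^{n-d},\qquad TL_1=\Lambda_1:=\R^d\oplus\ii\R^{n-d}.
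\]
Along a gradient line the frame extends to $s=\pm\infty$, because $\dot\gamma$ decays exponentially.

Let $W$ be the space of $\xi\in W^{1,2}(\R\times[0,1],\C^n)$ with $\xi(\cdot,\nu)\in\Lambda_\nu$ for $\nu=0,1$. Consider an operator
\[
 D=\ps+\ii\pt+S(s,t):W\to L^2(\R\times[0,1],\C^n),
\]
where $S(s,t)$ is real linear. We call $D$ \emph{admissible} if $S(s,t)$ has norm at most $1$ and restricts to an endomorphism $B(s)$ of $\R^d$ which does not depend on $t$. Then $D$ restricts to
\[
 D^0=\ps+B(s):W^{1,2}(\R,\R^d)\to L^2(\R,\R^d).
\]

\begin{lmm}\label{lmm:red}
If $D$ is admissible, then $\ker D=\ker D^0$, and $D$ is onto if and only if $D^0$ is onto.
\end{lmm}

\begin{proof}
By the snake lemma it suffices to show that $D$ induces an isomorphism of the quotients by the $t$-independent $\R^d$-valued functions. Identify these quotients with the $L^2$-orthogonal complements, and let $P$ be the projection onto them. The induced operator is $\ps+\ii\pt+PS$.

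The operator $\ii\pt$ on $[0,1]$ with boundary conditions $\Lambda_0,\Lambda_1$ has an orthonormal basis of eigenfunctions $e^{-\ii\alpha t}e_m$. Here $\alpha\in\pi\Z$ for $m\leq d$, and $\alpha\in\frac\pi2+\pi\Z$ for $m>d$. Its kernel is $\R^d$, and all other eigenvalues satisfy $|\alpha|\geq\pi/2$. Expand in this basis and take the Fourier transform in $s$, with dual variable $\theta$. Then $\ps+\ii\pt$ becomes multiplication by $\ii\theta+\alpha$. So it is invertible on the complement, and its inverse has norm at most $2/\pi$ as an operator on $L^2$. Since $\|PS\|\leq1<\pi/2$, a Neumann series inverts $\ps+\ii\pt+PS$.
\end{proof}

\begin{lmm}\label{lmm:adm}
For small $\e>0$, all $(J_t)\in\J$ and all gradient lines $\gamma$, the operator $D_\gamma=\ps+\ii\pt+S_\gamma$ is admissible, with $B=\e\Hess f(\gamma)$. In particular $D_\gamma$ is onto.
\end{lmm}

\begin{proof}
Equation~\eqref{eq:floer} reads $\ps u+J_t\pt u+\e V_t(u)=0$. Here $V_t=J_tX_F$ is bounded in $C^1$, uniformly over $\J$. Since $\pt\gamma=0$,
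\[
 D_\gamma\xi=\nabla_s\xi+J\pt\xi+\e\nabla_\xi V_t .
\]
In our frame $\nabla_s$ differs from $\ps$ by a fixed tensor evaluated on $\dot\gamma=-\e\nabla f$. Hence $S_\gamma=O(\e)$ uniformly. On $t$-independent maps into $\I$ the left side of Floer's equation is $\dot\gamma+\e\nabla f(\gamma)$. Linearizing this identity shows that $D_\gamma$ restricts to $\ps+\e\Hess f(\gamma)$. This operator is onto by the Morse--Smale condition, and Lemma~\ref{lmm:red} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:reg}]
By Theorem~\ref{thm:area} every chord is a critical point $p$ of $f$. The matrix $\sigma_p:=\e\Hess F(p)$ equals $B_p:=\e\Hess f(p)$ on $\R^d$ and vanishes on the real orthogonal complement of $\R^d$. Therefore $d\varphi^t_H(p)=\exp(t\ii\sigma_p)=1+t\ii\sigma_p$, and
\[
 d\varphi_H^t(\Lambda_0)=\Gr(tB_p)\oplus\R^{n-d}.
\]
For $t=1$ this is transverse to $\Lambda_1$, so $H$ is transverse.

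Let $p\in C_j$. The first term of~\eqref{eq:vit} for our cap is $\mu(u_j)$, because $TL_0\cap TL_1$ has constant dimension along $C_j$. By~\eqref{eq:loc} the second term is $\frac12\sign B_p=\frac12\dim C_j-\ind p$. This proves (i).

For (ii), apply Proposition~\ref{prp:FHS} to the constant family $J$ and $U=M\setminus\I$. We obtain a family in $\J$ for which $D_u$ is onto unless $u$ lies in $\I$. A trajectory in $\I$ has area zero, since $\I$ is isotropic. So it is a gradient line, and $D_u$ is onto by Lemma~\ref{lmm:adm}.
\end{proof}

From now on we fix a small $\e$ and a regular family in $\J$.

\section{Orientation}\label{sec:signs}

A gradient line has one sign as a Floer trajectory and another in the Morse complex with coefficients in $\L_j$. Lemma~\ref{lmm:red} reduces their comparison to linear ordinary differential equations. There it is the familiar comparison between orientations by determinant lines and by unstable manifolds (cf.~\cite{Sch}). We use the notation of Section~\ref{sec:morse} for the double cover~\eqref{eq:O}. By the proof of Lemma~\ref{lmm:red} we may take $\delta=1$.

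\begin{prp}\label{prp:sign}
The elements $a_p\in o(p)$ can be chosen such that $\sign(\gamma)=n_\gamma h_\gamma$ for every gradient line $\gamma$ of index one in $C_1\cup\dots\cup C_k$.
\end{prp}

\begin{proof}
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ for $s\leq0$ and $\chi=1$ for $s\geq1$. For a gradient line $\gamma$ starting at $p$, and for $T\in\R$, put
\[
 D^T:=\ps+\ii\pt+(1-\chi(s))\,S_\gamma(s+T,t)+\chi(s).
\]
Using the frame along $\gamma$, we regard $D^T$ as a strip operator over the part of $\gamma$ between $p$ and $\gamma(T)$. It runs from the chord $p$ to the end $(\gamma(T),J\pt+1)$.

The operator $D^T$ is admissible. Its restriction is the linearized gradient flow equation for $s\leq0$, and it is $\ps+1$ for $s\geq1$. So all solutions of the restricted equation decay at $+\infty$, and no non-zero solution of the adjoint equation does. By Lemma~\ref{lmm:red}, $D^T$ is onto, and $\xi\mapsto\xi(0)$ is an isomorphism
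\[
 \ker D^T\cong T_{\gamma(T)}W^u(p).
\]
Thus $b_p$ gives an orientation $b^T$ of $D^T$.

For the constant line at $p$ the operator does not depend on $T$. We call it $R_p$ and denote its orientation again by $b_p$. Define $a_p$ by
\[
 a_p\#b_p=o_p\in\O_p .
\]

Now let $\gamma$ be a gradient line of index one from $p$ to $q$. As $T\to-\infty$, the operator $D^T$ converges in norm to $R_p$, and $b^T$ converges to $b_p$. By \ref{O1} and \ref{O2}, the element $a_p\#b^T\in\O_{\gamma(T)}$ is the parallel transport of $o_p$. Hence
\begin{equation}\label{eq:transport}
 \lim_{T\to+\infty}a_p\#b^T=h_\gamma o_q .
\end{equation}

As $T\to+\infty$, we have $S_\gamma(s+T,t)\to\sigma_q$ uniformly for $s\geq-T/2$. So $D^T$ differs by $o(1)$ in norm from the glued operator $D_\gamma\#R_q$, and it inherits the orientation $[\dot\gamma]\#b_q$. We claim that
\begin{equation}\label{eq:claim}
 [\dot\gamma]\#b_q=n_\gamma b^T\qquad\text{for large }T.
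\end{equation}
By \ref{O3}, the gluing isomorphism sends $(r\dot\gamma,\zeta)\in\ker D_\gamma\oplus\ker R_q$ to an element
\[
 \xi=r\dot\gamma(\cdot+T)+\zeta+o(1)\in\ker D^T .
\]
All terms are functions of $s$ alone, so the error is uniformly small. Let $\Pi_T$ be the projection of $\R^d$ onto $T_qW^u(q)$ along $T_{\gamma(T)}W^s(q)$. It is defined for large $T$ and converges as $T\to\infty$. Consider
\[
 \Phi_T:\ker D^T\to\R\oplus T_qW^u(q),\qquad
 \xi\mapsto\Big(\frac{\langle\xi(-T),\dot\gamma(0)\rangle}{|\dot\gamma(0)|^2},\ \Pi_T\,\xi(0)\Big).
\]
For the glued element we get $\Phi_T\xi=(r,\zeta(0))+o(1)$. So $\Phi_T$ is an isomorphism which takes $[\dot\gamma]\#b_q$ to the orientation $(1,b_q)$. On the other hand, $\Phi_T$ sends $\dot\gamma(\cdot+T)$ to $(1,0)$, and $\Pi_T$ induces the coorientation of $W^s(q)$. So $\Phi_T$ also takes $(\dot\gamma,b_q)=n_\gamma b^T$ to $(1,b_q)$. This proves~\eqref{eq:claim}.

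Finally \ref{O2}, \eqref{eq:claim} and~\eqref{eq:transport} give
\[
 \sign(\gamma)\,o_q=(a_p\#[\dot\gamma])\#b_q=a_p\#([\dot\gamma]\#b_q)=n_\gamma h_\gamma\,o_q .\qedhere
\]
\end{proof}

\section{Spectral sequences}

We now state and prove the theorem with general coefficients. The case $A=\Z_2$ is Theorem~\ref{thm:main}. The filtration by powers of $\lambda$ is that of Oh~\cite{Oh96} and Biran~\cite{Bir}. The filtration by action is that of Seidel~\cite{Sei99}. We combine them in the same way as~\cite{S}.

\begin{thm}\label{thm:final}
Let $L_0,L_1$ be closed Lagrangian submanifolds which intersect cleanly and satisfy~\eqref{eq:M}, and let $A$ be a commutative ring with unit. If $2A\neq0$, assume that a relative spin structure is given. Then Floer homology over $A$ is defined, and there are spectral sequences $E^{\loc,*}_{**}$ and $E^*_{**}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
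\item In both, the differential on page $r$ has degree $(-r,r-1)$. It vanishes for large $r$.
\item $E^{\loc,1}_{ij}$ vanishes unless $1\leq i\leq\kappa$, and for these $i$
\[
 E^{\loc,1}_{ij}\cong\bigoplus_{\A(C_\ell)=a_i}H_{i+j-\mu(C_\ell)}(C_\ell;\L_\ell).
\]
\item $E^{\loc,*}_{**}$ converges to a graded module $HF_*^\loc$, and $E^1_{**}\cong A[\lambda^{\pm1}]\otimes HF^\loc_*$.
\item $E^*_{**}$ converges to $HF_*(L_0,L_1)$. That is, the modules $E^\infty_{ij}$ with $i+j=m$ are the successive quotients of a finite filtration of $HF_m(L_0,L_1)$. If they are projective, in particular if $A$ is a field, then $\bigoplus_{i+j=m}E^\infty_{ij}\cong HF_m(L_0,L_1)$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the following fact~\cite[Theorem 2.6]{McC}. An increasing filtration $(\F_i)$ of a chain complex, finite in each degree, gives a spectral sequence with $E^1_{ij}=H_{i+j}(\F_i/\F_{i-1})$ and differentials of degree $(-r,r-1)$. This sequence converges to the homology of the complex.

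By Theorem~\ref{thm:HF} Floer homology is defined, and by Proposition~\ref{prp:reg} it can be computed from our data. Let $V_*$ be the free $A$-module on the critical points of $f$ in $C_1\cup\dots\cup C_k$, where $p\in C_j$ has degree $\mu(C_j)+\ind p$. Then
\[
 CF_*=A[\lambda^{\pm1}]\otimes V_*,\qquad \partial=\sum\nolimits_m\lambda^m\partial_m,\qquad\partial_m:V_*\to V_{*+mN-1}.
\]
Let $u$ be a trajectory from $p\in C_j$ to $q\in C_\ell$ which contributes to $\partial_m$. By Theorem~\ref{thm:area} and~\eqref{eq:area},
\begin{equation}\label{eq:drop}
 0\leq\int u^*\omega=\A(C_j)-\A(C_\ell)+\tau Nm,
\end{equation}
and equality holds exactly if $u$ is a gradient line. In that case $j=\ell$ and $m=0$.

By~\eqref{eq:window} and~\eqref{eq:drop}, only terms with $m\geq0$ occur. Hence $\partial_0^2=0$, and we define
\[
 HF^\loc_*:=H_*(V,\partial_0).
\]
Moreover the modules $\F_i:=\bigoplus_{-mN\leq i}\lambda^mV$ are subcomplexes of $CF_*$. This filtration is finite in each degree, since $V$ has finite rank. Let $E^*_{**}$ be its spectral sequence. Then $E^1_{ij}=\lambda^mHF^\loc_j$ if $i=-mN$, and $E^1_{ij}=0$ if $N$ does not divide $i$. This proves (iv) and the second half of (iii).

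For $m=0$, inequality~\eqref{eq:drop} says that $\A(C_\ell)\leq\A(C_j)$. So the critical points in components of action at most $a_i$ span a subcomplex $\F^\loc_i$ of $(V,\partial_0)$. Put $\F_i^\loc=0$ for $i\leq0$ and $\F_i^\loc=V$ for $i>\kappa$. The resulting spectral sequence $E^{\loc,*}_{**}$ converges to $HF_*^\loc$.

By the equality case of~\eqref{eq:drop}, the differential of $\F^\loc_i/\F^\loc_{i-1}$ counts exactly the gradient lines of index one. By Proposition~\ref{prp:sign} it counts them with the signs $n_\gamma h_\gamma$. So this quotient is the direct sum, over all $\ell$ with $\A(C_\ell)=a_i$, of the Morse complexes of $f|_{C_\ell}$ with coefficients in $\L_\ell$, shifted by $\mu(C_\ell)$. This proves (ii).

Finally, $E^{\loc,1}_{**}$ has finitely many non-zero columns and $E^1_{**}$ has finitely many non-zero rows. So the differentials vanish for large $r$.
\end{proof}

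\begin{rmk}\label{rmk:open}
The proof also applies to open manifolds for which Floer homology is defined, for example those which are convex at infinity. Choose $J$ with the required behaviour at infinity, and let $F$ be supported in a relatively compact neighbourhood $U'$ of $\I$. Apply Proposition~\ref{prp:FHS} with $U=U'\setminus\I$. Every trajectory has its limits in $\I$, so it either lies in $\I$ or meets $U$.
\end{rmk}

\appendix
\section{An extension problem}\label{app}

The argument for the direct sum formula in~\cite[\S9.4]{S} uses the map which sends a cycle to its leading term in $\lambda$. This map is not additive. We show that over $\Z$ the formula cannot be recovered by any other choice of spectral sequences.

\begin{prp}
There is a relatively spin pair in clean intersection which satisfies~\eqref{eq:M} and has the following property. For $A=\Z$ and any two spectral sequences satisfying (i)--(iii) of Theorem~\ref{thm:final}, the groups $\bigoplus_{i,j} E^\infty_{ij}$ and $HF_*(L_0,L_1)$ are not isomorphic.
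\end{prp}

\begin{proof}
Let $M=\CP^2\times\CP^2$ with the form $\omega_{\mathrm{FS}}\oplus-\omega_{\mathrm{FS}}$, and let $L_0$ be the diagonal. Consider the function
\[
 h([z])=|z_0^2+z_1^2+z_2^2|^2/|z|^4
\]
on $\CP^2$. It is $\mathrm{SO}(3)$-invariant. Along the geodesic $[\cos\theta:\ii\sin\theta:0]$, $0\leq\theta\leq\pi/4$, which meets every orbit, it equals $\cos^22\theta$. So $h$ is Morse--Bott. Its critical manifolds are the maximum $C_1=\RP^2$ and the minimum $C_2$, which is a conic and hence a two-sphere.

Take a Weinstein neighbourhood of $L_0$ with $\omega=\sum dq\wedge dp$, and let $L_1$ be the graph of $-\eta\,dh$ for small $\eta>0$. Then $L_0\cap L_1=C_1\sqcup C_2$ is clean. Both Lagrangians are simply connected, so~\eqref{eq:M} holds with minimal Maslov number $N=6$. The pair is relatively spin, with background class $w_2$ of the first factor.

Let $c$ be a path in $\CP^2$ from $p_1$ to $p_2$. The strip $(s,t)\mapsto-t\eta\,dh(c(s))$ has area $\eta$. The Hessian of $h$ has signature $-2$ on $C_1$ and $2$ on $C_2$, so by~\eqref{eq:loc} the strip has index $2$. To meet~\eqref{eq:window} we must add a loop of Maslov index $-6$. With $u_1$ constant we obtain
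\[
 \A(C_1)=0,\quad\mu(C_1)=0,\qquad \A(C_2)=6\tau-\eta,\quad\mu(C_2)=4 .
\]

Apply Theorem~\ref{thm:final} to the pair $(L_0,L_0)$. Its first page has one copy of $\Z$ in each even total degree and nothing else. By Hamiltonian invariance, the groups $HF_m(L_0,L_1)$ are therefore alternately $\Z$ and $0$. In particular they are torsion free, and they have positive rank in three residue classes modulo $6$.

For the pair $(L_0,L_1)$, the sphere $C_2$ contributes $\Z$ to $E^{\loc,1}$ in total degrees $4$ and $6$. If $\L_1$ were trivial, $C_1$ would contribute positive rank only in degree $0$, and only two residue classes would occur. So $\L_1$ is the non-trivial system, and $H_*(\RP^2;\L_1)$ is $\Z_2,0,\Z$ in degrees $0,1,2$. Hence $E^{\loc,1}$ consists of the groups $\Z_2,\Z,\Z,\Z$ in total degrees $0,2,4,6$.

All these degrees are even. So in any two sequences satisfying (i)--(iii) every differential vanishes. It follows that $HF_0^\loc\cong\Z_2$ and that $E^\infty_{**}=E^1_{**}$ has torsion, whereas $HF_*(L_0,L_1)$ has none.
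\end{proof}

\begin{thebibliography}{99}

\bibitem{Auy} S.~Auyeung. Local Lagrangian Floer homology of quasi-minimally degenerate intersections. arXiv:2109.03679.

\bibitem{Bir} P.~Biran. Lagrangian non-intersections. \emph{Geom. Funct. Anal.}, 16:279--326, 2006.

\bibitem{Bla} K.~Blakey. Floer homotopy theory and degenerate Lagrangian intersections. arXiv:2410.11478.

\bibitem{Bon} C.~M. Bonciocat. Floer homotopy theory for monotone Lagrangians. arXiv:2506.17431.

\bibitem{BT} L.~Buhovsky and S.~Tanny. A local-to-global inequality for spectral invariants and an energy dichotomy for Floer trajectories. arXiv:2212.01872.

\bibitem{Fel} P.~Felcyn. Positivity of symplectic area for perturbed $J$-holomorphic curves. arXiv:math/0202058.

\bibitem{Floer} A.~Floer. Morse theory for Lagrangian intersections. \emph{J. Differential Geom.}, 28:513--547, 1988.

\bibitem{FloerW} A.~Floer. Witten's complex and infinite-dimensional Morse theory. \emph{J. Differential Geom.}, 30:207--221, 1989.

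\bibitem{FH} A.~Floer and H.~Hofer. Coherent orientations for periodic orbit problems in symplectic geometry. \emph{Math. Z.}, 212:13--38, 1993.

\bibitem{FHS} A.~Floer, H.~Hofer, and D.~Salamon. Transversality in elliptic Morse theory for the symplectic action. \emph{Duke Math. J.}, 80:251--292, 1995.

\bibitem{FOOO} K.~Fukaya, Y.-G. Oh, H.~Ohta, and K.~Ono. \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, Parts I and II. AMS/IP Stud. Adv. Math. 46, 2009.

\bibitem{HS} H.~Hofer and D.~Salamon. Floer homology and Novikov rings. In \emph{The Floer memorial volume}, Progr. Math. 133, pages 483--524. Birkh\"auser, 1995.

\bibitem{McC} J.~McCleary. \emph{A user's guide to spectral sequences}. Cambridge University Press, second edition, 2001.

\bibitem{Oan} A.~Oancea. Fibered symplectic cohomology and the Leray--Serre spectral sequence. \emph{J. Symplectic Geom.}, 6:267--351, 2008.

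\bibitem{Oh93} Y.-G. Oh. Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks. I. \emph{Comm. Pure Appl. Math.}, 46:949--993, 1993.

\bibitem{Oh96} Y.-G. Oh. Floer cohomology, spectral sequences, and the Maslov class of Lagrangian embeddings. \emph{Internat. Math. Res. Notices}, 7:305--346, 1996.

\bibitem{Oh97} Y.-G. Oh. On the structure of pseudo-holomorphic discs with totally real boundary conditions. \emph{J. Geom. Anal.}, 7:305--327, 1997.

\bibitem{Poz} M.~Po\'zniak. Floer homology, Novikov rings and clean intersections. In \emph{Northern California Symplectic Geometry Seminar}, Amer. Math. Soc. Transl. Ser. 2, 196, pages 119--181, 1999.

\bibitem{RZ} A.~F. Ritter and F.~\v{Z}ivanovi\'c. Filtrations on quantum cohomology via Morse--Bott--Floer spectral sequences. arXiv:2304.14384.

\bibitem{RS93} J.~Robbin and D.~Salamon. The Maslov index for paths. \emph{Topology}, 32:827--844, 1993.

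\bibitem{RS95} J.~Robbin and D.~Salamon. The spectral flow and the Maslov index. \emph{Bull. London Math. Soc.}, 27:1--33, 1995.

\bibitem{SZ} D.~Salamon and E.~Zehnder. Morse theory for periodic solutions of Hamiltonian systems and the Maslov index. \emph{Comm. Pure Appl. Math.}, 45:1303--1360, 1992.

\bibitem{S} F.~Schm\"aschke. Floer homology of Lagrangians in clean intersection. arXiv:1606.05327.

\bibitem{Sch} M.~Schwarz. \emph{Morse homology}. Progr. Math. 111. Birkh\"auser, 1993.

\bibitem{Sei99} P.~Seidel. Lagrangian two-spheres can be symplectically knotted. \emph{J. Differential Geom.}, 52:145--171, 1999.

\bibitem{SeiB} P.~Seidel. \emph{Fukaya categories and Picard--Lefschetz theory}. European Mathematical Society, 2008.

\bibitem{WW} K.~Wehrheim and C.~Woodward. Orientations for pseudoholomorphic quilts. arXiv:1503.07803.

\end{thebibliography}

\end{document}
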